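\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\dd}{i\partial\bar\partial}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}

\title[Non-concave Hessian flows]{Non-concave Hessian flows on compact Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

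\begin{document}

\begin{abstract}
We consider flows of potentials on a compact Hermitian manifold whose speed is an increasing convex function of the complex $k$-Hessian operator, or of any other G{\aa}rding--Dirichlet polynomial of degree at least two. These equations are never concave. We prove that every admissible initial potential evolves smoothly for all time and converges exponentially fast. In particular, this settles long time existence and convergence for the $L^2$ gradient flow of the complex Hessian energy. Such results were previously known for the Monge--Amp\`ere operator. We also show that the statement fails for the Hessian quotient $\sigma_n/\sigma_{n-1}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\omega)$ be a compact connected Hermitian manifold of dimension $n\geq2$, and let $\chi$ be a smooth real $(1,1)$-form. For $u\in C^\infty(X)$ we write $\chi_u=\chi+\dd u$, and $\la(\chi_u)\in\R^n$ for its eigenvalues with respect to $\omega$.

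Fix a symmetric homogeneous polynomial $P$ on $\R^n$ of degree $d\geq2$ with $P(\one)>0$, where $\one=(1,\dots,1)$. We assume that $t\mapsto P(\la+t\one)$ has only real roots for each $\la\in\R^n$, and that the component $\Gamma$ of $\{P\neq0\}$ containing $\one$ contains the positive orthant. Such a $P$ is called a \emph{G{\aa}rding--Dirichlet polynomial}. Examples are the elementary symmetric polynomials $\sigma_k$ for $2\le k\le n$, and the products
$$\prod_{i_1<\dots<i_q}(\la_{i_1}+\dots+\la_{i_q}),\qquad 1\le q\le n-1.$$
For $q=n-1$ this is the Monge--Amp\`ere operator for $(n-1)$-plurisubharmonic functions \cite{TW}. The space of admissible potentials is
$$\cH=\{u\in C^\infty(X):\ \la(\chi_u)\in\Gamma\text{ on }X\}.$$
We abbreviate $P(\la(\chi_u))$ to $P(\chi_u)$. Given a smooth function $\Phi(x,s)$ on $X\times(0,\infty)$ with $\p_s\Phi>0$, we study the flow
\begin{equation}\label{eq:flow}
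\frac{\p u}{\p t}=\Phi\big(x,P(\chi_u)\big),\qquad u|_{t=0}=u_0\in\cH .
\end{equation}
Up to a constant speed, its stationary points solve an equation $P(\chi_u)=\rho$. The elliptic theory for these equations is due to Hou--Ma--Wu \cite{HMW}, Dinew--Ko{\l}odziej \cite{DK}, Sz\'ekelyhidi \cite{Sze} and Zhang \cite{Zha}, among others.

For $P=\sigma_n$ and logarithmic speed, the convergence of \eqref{eq:flow} was proved by Cao \cite{Cao} in the K\"ahler case and by Gill \cite{Gil} in the Hermitian case. Phong--T\^o \cite{PT} built a general theory which covers, for instance, the speed $\log\sigma_k$. That theory requires the right hand side of the flow to be concave in $\chi_u$.

Several natural flows are not concave. The simplest is the gradient flow of the Hessian energy, whose speed is $\sigma_k$ itself. Other examples come from reductions of the Anomaly flow. These led Phong--Picard--Zhang to call for a parabolic theory beyond the concave case (see \cite[\S2.3]{PPZ1} and \cite[\S3.4]{PPZ2}). In \cite{PPZ1} they treated the speed $\sigma_n/\rho$ on K\"ahler manifolds. Picard--Zhang \cite{PZ} then allowed any increasing function of $\sigma_n/\rho$, and Smith \cite{Smi} extended their theorem to Hermitian manifolds. These proofs use the Aubin--Yau type computation for the determinant. To our knowledge, for $\sigma_k$ with $1<k<n$ the problem has remained open, even for the gradient flow on a K\"ahler manifold.

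\medskip
We solve this problem for all convex speeds and all G{\aa}rding--Dirichlet polynomials. Throughout we assume that there is a compact interval $I$ such that
\begin{equation}\label{eq:range}
\Phi\big(x,P(\chi_{u_0}(x))\big)\in I\quad\text{and}\quad I\subset\Phi\big(x,(0,\infty)\big)\qquad\text{for all }x\in X.
\end{equation}
This holds for every $u_0\in\cH$ if the range of $\Phi(x,\cdot)$ does not depend on $x$. That is the case for the speeds $\Phi_0(s/\rho(x))$ considered in \cite{PZ,Smi}.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:range}, and assume that $\Phi(x,s)$ is convex in $s$. Then \eqref{eq:flow} has a unique smooth solution on $X\times[0,\infty)$ with $u(t)\in\cH$. Moreover, there are $c\in\R$ and $u_\infty\in\cH$ such that $u(t)-ct\to u_\infty$ exponentially fast in $C^m(X)$ for every $m$, and
$$\Phi\big(x,P(\chi_{u_\infty})\big)=c .$$
\end{theorem}

No curvature condition is imposed, and $u_0$ need not be close to a stationary point.

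Suppose now that $\omega$ and $\chi$ are closed and $P=\sigma_k$. Let $\mu$ be a smooth positive volume form with total mass $\int_X\chi^k\wedge\omega^{n-k}$, and consider the Hessian energy
$$\mathcal E(u)=\int_Xu\,\mu-\frac1{k+1}\sum_{j=0}^k\int_Xu\,\chi_u^j\wedge\chi^{k-j}\wedge\omega^{n-k}.$$

\begin{corollary}\label{cor:gradient}
For $2\le k\le n$ and every $u_0\in\cH$, the negative $L^2(\mu)$ gradient flow of $\mathcal E$,
$$\frac{\p u}{\p t}=\frac{\chi_u^k\wedge\omega^{n-k}}{\mu}-1,$$
exists for all time. It converges exponentially fast in $C^\infty(X)$ to a solution of $\chi_{u}^k\wedge\omega^{n-k}=\mu$.
\end{corollary}

The same estimates apply to some speeds which are not convex.

\begin{theorem}\label{thm:other}
Assume \eqref{eq:range}. The conclusion of Theorem \ref{thm:main} also holds in each of the following cases.
\begin{enumerate}
\item[(a)] The function $s\mapsto\Phi(x,s^{d-1})$ is concave.
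\item[(b)] $\Phi$ is arbitrary, $I$ lies in a compact interval $I_0$ contained in the range of every $\Phi(x,\cdot)$, and $|I|$ is smaller than a positive constant depending only on $\Phi$ and $I_0$.
\end{enumerate}
\end{theorem}

Thus, for smooth $\rho>0$, the flow $\p_tu=(\sigma_k/\rho)^p$ converges from all admissible data when $p\geq1$ or $0<p\le 1/(k-1)$. For $k=2$ this covers every $p>0$, whereas concavity requires $p\le1/k$. We do not obtain arbitrary speeds for large data, as \cite{PZ,Smi} do for $k=n$. In particular, the powers $1/(k-1)<p<1$ with $3\le k<n$ are left open.

Theorem \ref{thm:main} does not extend to general concave homogeneous operators in place of $P$. It already fails for the operator of the J-equation.

\begin{theorem}\label{thm:quotient}
Let $n\geq2$ and $p>1$. There is a flat complex torus $(X,\omega)$ and a K\"ahler potential $u_0$ for which the smooth solution of
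\begin{equation}\label{eq:quotient}
\frac{\p u}{\p t}=\Big(\frac{\sigma_n}{\sigma_{n-1}}(\omega+\dd u)\Big)^p,\qquad \omega+\dd u>0,\qquad u|_{t=0}=u_0,
\end{equation}
exists only for a finite time.
\end{theorem}

The main step in the proof of Theorem \ref{thm:main} is the second order estimate (Lemma \ref{lem:C2}). Without concavity, the evolution of the largest eigenvalue $\la_1$ contains a bad term quadratic in $\nabla\p_tu$. Picard--Zhang absorb it by adding a very convex function of $\p_tu$ to the test function. For the operators considered here, the method of Hou--Ma--Wu uses the critical point equation, and this produces the square of the derivative of the added function, with the wrong sign. We therefore work with the quantity
$$\frac{\la_1}{P(\chi_u)\,(B-\p_tu)},\qquad B>\max I,$$
for which the two contributions can be balanced. The ratio $\la_1/P$ is in the spirit of the pinching quantities used for scalar curvature flows by Chow \cite{Cho} and Alessandroni--Sinestrari \cite{AS}.

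The balance rests on a concavity inequality with asymptotically sharp constant (Lemma \ref{lem:key}). Inequalities with the same leading term are known for $\sigma_k$ and related operators under convexity or semiconvexity assumptions; see for instance \cite{GRW,Lu,DZ}. Ours holds on the whole cone $\Gamma$, for every $P$, once $\la_1$ is large. The $C^0$ estimate follows the Alexandrov--Bakelman--Pucci (ABP) method of B{\l}ocki \cite{Blo} and Sz\'ekelyhidi \cite{Sze}, and the gradient estimate follows the blow-up method of \cite{DK,Sze}.

\section{Preliminaries}

\subsection{G{\aa}rding--Dirichlet polynomials}
We use the following results of G{\aa}rding \cite{Gar} (see also \cite{HL}). The set $\Gamma$ is an open convex cone. For $\la\in\Gamma$ and $\xi\in\R^n$ we have
$$P(\la+t\xi)=P(\la)\prod_{j=1}^d(1+ts_j)$$
with real numbers $s_j=s_j(\xi)$. The vector $\xi$ lies in $\Gamma$ (resp.\ $\overline\Gamma$) exactly when all $s_j$ are positive (resp.\ nonnegative).

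Put $F=\log P$, denote its derivatives at $\la$ by $F_i$ and $F_{ij}$, and let $\cF=\sum_iF_i$. Then
\begin{equation}\label{eq:roots}
\sum_iF_i\xi_i=\sum_js_j,\qquad Q(\xi):=-\sum_{i,j}F_{ij}\xi_i\xi_j=\sum_js_j^2=:|s|^2 .
\end{equation}
We extend $Q$ to a Hermitian form on $\C^n$. The $s_j$ associated with $\xi-t\la$ are $s_j(\xi)-t$. Hence every linear form $\Lambda$ which is positive on $\Gamma$ satisfies
\begin{equation}\label{eq:between}
\min_js_j\le\frac{\Lambda(\xi)}{\Lambda(\la)}\le\max_js_j .
\end{equation}

Averaging over permutations shows that $\sigma_1>0$ on $\Gamma$. So if $\la_1\geq\dots\geq\la_n$, then $\la_1>0$ and $|\la_i|\le(n-1)\la_1$. By \eqref{eq:roots}, $F$ is concave and $F_i\geq0$. In fact $F_i>0$: otherwise all $s_j(e_i)$ vanish, and $\la-te_i\in\Gamma$ for all $t>0$, which contradicts $\sigma_1>0$. Homogeneity and the arithmetic--geometric mean inequality for $s_j(\one)$ give
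\begin{equation}\label{eq:trace}
\sum_iF_i\la_i=d,\qquad \cF\geq d\,\big(P(\one)/P(\la)\big)^{1/d}.
\end{equation}

We also regard $F$ as a smooth concave function of Hermitian matrices. At a diagonal matrix, its first derivative $F^{i\bar j}$ is diagonal with entries $F_i$. For a complex matrix $b$, its second derivative is given by the standard formula (see \cite{Sze})
\begin{equation}\label{eq:second}
-D^2F[b,b^*]=Q(b_{1\bar1},\dots,b_{n\bar n})+\sum_{p\ne q}\frac{F_q-F_p}{\la_p-\la_q}\,|b_{p\bar q}|^2 .
\end{equation}
The quotients are understood as limits when $\la_p=\la_q$, and they are nonnegative.

\subsection{A concavity inequality}

\begin{lemma}\label{lem:key}
For each $\ep\in(0,1)$ there is $R=R(\ep,n,d)$ with the following property. Let $\la\in\Gamma$ satisfy $\la_1=\max_i\la_i$ and $\la_1\cF\geq R$, and put $\theta=1/(\la_1F_1)$. Then $\theta\le1+\ep$. Moreover, for all $\xi\in\C^n$,
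\begin{equation}\label{eq:key}
\theta\,Q(\xi)\geq\theta\Big(|y|^2+\frac{|f-y|^2}{d-1}\Big)-\ep\big(|y|^2+|f|^2\big),
\end{equation}
where $y=\xi_1/\la_1$ and $f=\sum_iF_i\xi_i$.
\end{lemma}

\begin{proof}
Separating real and imaginary parts, we may take $\xi\in\R^n$. Write
$$q(y,f)=y^2+\frac{(f-y)^2}{d-1}\le3(y^2+f^2).$$
Let $R=\delta^{-2}$, with $\delta>0$ small in terms of $\ep,n,d$. Constants in this proof depend only on $n$ and $d$.

If $F_1\geq\delta\cF$, then $\theta\le\delta$, and both claims follow from $Q\geq0$. So assume $F_1<\delta\cF$.

The linear form $\ell(\xi)=\sum_iF_i\xi_i$ is positive on $\Gamma$ by \eqref{eq:roots}. Since $\Gamma$ is symmetric, so is the form obtained by exchanging $\xi_1$ and $\xi_i$, namely $\ell(\xi)+(F_i-F_1)(\xi_1-\xi_i)$. Summing over $i=1,\dots,n$, we find that
$$\Lambda(\xi)=(\cF-nF_1)\,\xi_1+(n-1)\,\ell(\xi)+F_1\,\sigma_1(\xi)$$
is positive on $\Gamma$.

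Let $D=(\cF-nF_1)\la_1\geq\frac12\cF\la_1$. We have $|\ell(\xi)|\le\sqrt d\,|s|$. By \eqref{eq:between} applied to $\sigma_1$, we also have $|\sigma_1(\xi)|\le n\la_1|s|$. Therefore
$$\Lambda(\xi)/D=y+O(\delta|s|),\qquad \Lambda(\la)/D=1+O(\delta).$$
By \eqref{eq:between}, the number $z=\Lambda(\xi)/\Lambda(\la)$ satisfies
\begin{equation}\label{eq:z}
\min_js_j\le z\le\max_js_j,\qquad |y-z|\le C\delta|s| .
\end{equation}

First take $\xi=e_1$. Then $s_j\geq0$ and $\sum s_j=F_1$. So \eqref{eq:z} gives $1/\la_1\le(1+C\delta)F_1$, that is, $\theta\le1+C\delta$.

For general $\xi$, put $r_j=s_j-z$ and $r=\sum r_j=f-dz$. At least one $r_j$ is nonnegative and at least one is nonpositive. Hence $|r|$ is at most the sum of $d-1$ of the numbers $|r_j|$, and $r^2\le(d-1)\sum r_j^2$. It follows that
$$Q(\xi)=dz^2+2zr+\sum_jr_j^2\geq z^2+\frac{((d-1)z+r)^2}{d-1}=q(z,f).$$
By \eqref{eq:z}, $q(y,f)\le q(z,f)+C\delta|s|^2\le(1+C\delta)Q(\xi)$. This gives \eqref{eq:key} when $\delta$ is small.
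\end{proof}

\subsection{Two elliptic results}
The first is Sz\'ekelyhidi's extension of the Liouville theorem of Dinew--Ko{\l}odziej. A continuous function $v$ on $\C^n$ is a \emph{$\Gamma$-solution} if the following holds for each $C^2$ function $h$. The eigenvalues of $(h_{i\bar j})$ lie in $\overline\Gamma$ at local maxima of $v-h$, and lie outside $\Gamma$ at local minima of $v-h$.

\begin{theorem}[{\cite[Section 5]{Sze}}]\label{thm:liouville}
A bounded, globally Lipschitz $\Gamma$-solution on $\C^n$ is constant.
\end{theorem}

The second is a special case of the $C^{2,\alpha}$ estimate of Tosatti--Wang--Weinkove--Yang.

\begin{theorem}[{\cite[Theorem 1.2]{TWWY}}]\label{thm:twwy}
Let $u\in\cH$, let $\la(\chi_u)$ take values in a compact set $\mathcal K\subset\Gamma$, and let $\alpha_0\in(0,1)$. Then $\|u\|_{C^{2,\alpha}}\le C$, where $\alpha>0$ and $C$ depend only on $X,\omega,\chi,P,\mathcal K,\alpha_0$ and on bounds for $\|u\|_{L^\infty}$ and $\|\log P(\chi_u)\|_{C^{\alpha_0}}$.
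\end{theorem}

\section{Uniform estimates}\label{sect:est}

\subsection{Reformulating the flow}
Replacing $\chi$ by $\chi_{u_0}$, we assume $u_0=0$. We fix $\kappa>0$ with $\la(\chi-\kappa\omega)\in\Gamma$ on $X$. Since \eqref{eq:flow} is parabolic on $\cH$, it has a unique smooth admissible solution on a maximal interval $[0,T_{\max})$. We put
$$w=\p_tu,\qquad \tilde u=u-\frac{\int_Xu\,\omega^n}{\int_X\omega^n}.$$
Define $g(x,\tau)$ by $\Phi(x,e^{g(x,\tau)})=\tau$. By \eqref{eq:range}, $g$ is smooth near $X\times I$. Primes on functions of $(x,\tau)$ denote derivatives in $\tau$, so that $g'>0$. The flow and its linearization take the form
\begin{equation}\label{eq:flow2}
F(\chi_u)=g(x,w),\qquad \cL=F^{i\bar j}\p_i\p_{\bar j}-g'(x,w)\,\p_t .
\end{equation}

In this section $\Phi$ need not be convex. We assume instead that there is a smooth function $V$ on $X\times I$ such that
\begin{equation}\label{eq:V}
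-V''-V'^2\geq\gamma,\qquad g''-V''+\frac{(g'-V')^2}{d-1}\geq\gamma
\end{equation}
for some constant $\gamma>0$. A constant is called \emph{uniform} if it depends only on $X,\omega,\chi,P,\Phi,I,V,\gamma$.

\subsection{Estimate for the speed}

\begin{lemma}\label{lem:speed}
Along the flow, $\cL w=0$ and $w\in I$. There is a uniform constant $C$ such that
$$C^{-1}\le P(\chi_u)\le C,\qquad \cF\geq C^{-1},\qquad \cL\tilde u\le C-\kappa\cF .$$
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:flow2} in $t$ gives $\cL w=0$, so $w\in I$ by the maximum principle. The bounds for $P=e^{g(x,w)}$ and $\cF$ follow, using \eqref{eq:trace}.

Choose a unitary frame diagonalizing $\chi_u$. The diagonal of $\chi-\kappa\omega$ is a convex combination of permutations of its eigenvalues, so it lies in $\Gamma$. Hence $\sum F_i\chi_{i\bar i}\geq\kappa\cF$. Finally, $\cL\tilde u=d-\sum F_i\chi_{i\bar i}-g'\p_t\tilde u$, and $|\p_t\tilde u|\le|I|$.
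\end{proof}

\subsection{$C^0$ estimate}
We apply the ABP argument of \cite{Blo,Sze} at each fixed time. It only needs the upper bound for $P(\chi_u)$.

\begin{lemma}\label{lem:C0}
There is a uniform constant $C_0$ such that $|\tilde u|\le C_0$.
\end{lemma}

\begin{proof}
Fix $t$. Since $\sigma_1>0$ on $\Gamma$, we have $\tr_\omega\dd u\geq-C$. The weak Harnack inequality \cite[Theorem 9.22]{GT}, applied along chains of balls, gives $\|\sup_Xu-u\|_{L^q}\le C$ for some uniform $q>0$.

Take a coordinate ball $\{|z|\le1\}$ of uniform size centered at a minimum point of $u$. Set $v=u+\ep|z|^2$, where $\ep>0$ is a uniform constant with $\ep\,\dd|z|^2\le\kappa\omega$. Let $S$ be the set of points at which the graph of $v$ has a supporting plane from below with slope less than $\ep/2$. The ABP principle \cite[Lemma 9.2]{GT} gives
$$c_n\ep^{2n}\le\int_S\det D^2v .$$

On $S$ we have $D^2v\geq0$, so $b:=\dd u+\kappa\omega\geq0$. Let $\nu=\la(\chi-\kappa\omega)$, which varies in a compact subset of $\Gamma$. Since $\chi_u=(\chi-\kappa\omega)+b$, each ordered eigenvalue of $\chi_u$ is at least the corresponding entry of $\nu$. For some $i$, the difference is at least $\frac1n\tr_\omega b$. Therefore
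$$C\geq P(\chi_u)\geq P\big(\nu+\tfrac1n(\tr_\omega b)e_i\big)\geq P(\nu)\big(1+\tfrac1nF_i(\nu)\tr_\omega b\big).$$
So the trace of the nonnegative matrix $D^2v$ is bounded on $S$, and hence so is its determinant. Thus $S$ has measure at least $C^{-1}$. As $u\le\inf_Xu+\ep$ on $S$, the $L^q$ bound gives $\osc_Xu\le C$.
\end{proof}

\subsection{$C^2$ estimate}

\begin{lemma}\label{lem:C2}
Let $T<T_{\max}$ and $K=1+\sup_{X\times[0,T]}|\nabla u|^2$. Then
$$|\dd u|_\omega\le CK\quad\text{on }X\times[0,T]$$
for a uniform constant $C$.
\end{lemma}

\begin{proof}
Write $a=\chi_u$, with eigenvalues $\la_1\geq\dots\geq\la_n$. It suffices to bound $\la_1$. Consider
$$H=\log\la_1-V(x,w)+\varphi+\psi,\qquad \varphi=\frac{\beta|\nabla u|^2}{K},\qquad \psi=e^{A(C_0-\tilde u)} .$$
The constants $\beta\in(0,1)$ and $A\geq1$ are chosen below, together with a constant $\delta\in(0,\frac14]$. Until the last step, the constants $C$, $C_1$, $C_2$ and those in $O(\cdot)$ are uniform and independent of $\beta,A,\delta$.

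Let $H$ attain its maximum over $X\times[0,T]$ at $(x_0,t_0)$. Since $V$, $\varphi$ and $\psi$ are bounded, it is enough to prove $\la_1\le CK$ at this point. We may assume that $t_0>0$ and that $\la_1\geq1$ is large there. We use the Chern connection $\nabla$ of $\omega$, and a unitary frame $(e_i)$ in which $a(x_0,t_0)$ is diagonal. Subscripts on functions on $X$ denote derivatives in this frame.

\medskip\noindent\textbf{Step 1: the largest eigenvalue.}
Since $\p a=\p\chi$, we have
\begin{equation}\label{eq:codazzi}
\nabla_ia_{j\bar l}-\nabla_ja_{i\bar l}=-\sum_pT^p_{ij}a_{p\bar l}+(\p\chi)_{ij\bar l},
\end{equation}
where $T^p_{ij}$ is the torsion. We use \eqref{eq:codazzi}, its conjugate and the Ricci identity in turn:
\begin{align}
\nabla_{\bar i}\nabla_ia_{1\bar1}
&=\nabla_1\nabla_{\bar i}a_{i\bar1}-\sum_pT^p_{i1}\nabla_{\bar i}a_{p\bar1}+O(\la_1)\nonumber\\
&=\nabla_1\nabla_{\bar1}a_{i\bar i}-\sum_p\overline{T^p_{i1}}\,\nabla_1a_{i\bar p}-\sum_pT^p_{i1}\nabla_{\bar i}a_{p\bar1}+O(\la_1)\nonumber\\
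&=\nabla_1\nabla_{\bar1}a_{i\bar i}-2\re\sum_pT^p_{i1}\nabla_{\bar i}a_{p\bar1}+O(\la_1).\label{eq:commute}
\end{align}

Choose a time-independent unit $(1,0)$ vector field $Z$ near $x_0$, with uniformly bounded derivatives up to order two at $x_0$, such that
$$Z=e_1,\qquad\nabla_iZ=\sum_{p\geq2}T^p_{i1}e_p,\qquad\nabla_{\bar i}Z=0\qquad\text{at }x_0 .$$
These conditions are compatible with $|Z|=1$, because the prescribed derivatives are orthogonal to $e_1$. The smooth function $m=a_{p\bar q}Z^p\overline{Z^q}$ satisfies $m\le\la_1$, with equality at $(x_0,t_0)$. So we may replace $\la_1$ by $m$ in $H$. Then $\nabla H=0$ and $\cL H\le0$ at $(x_0,t_0)$. All remaining computations take place at this point.

We have $m_i=\nabla_ia_{1\bar1}$ and $\p_tm=w_{1\bar1}$. The derivatives of $Z$ cancel the terms with $p\geq2$ in \eqref{eq:commute}, so
\begin{equation}\label{eq:m}
m_{i\bar i}=\nabla_1\nabla_{\bar1}a_{i\bar i}+O(|m_i|+\la_1).
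\end{equation}
Set
$$y_i=\frac{m_i}{\la_1},\qquad \xi_i=\nabla_1a_{i\bar i},\qquad\theta=\frac1{\la_1F_1}.$$
Then $y_1=\xi_1/\la_1$. Since $\la_1$ is large and $\cF\geq C^{-1}$, Lemma \ref{lem:key} gives $\theta\le2$. Differentiating \eqref{eq:flow2} once and twice, we get
\begin{align}
f:=\sum_iF_i\xi_i&=g'w_1+O(1),\label{eq:d1}\\
\sum_iF_i\nabla_1\nabla_{\bar1}a_{i\bar i}&=g'w_{1\bar1}+g''|w_1|^2-D^2F[\nabla_1a,\nabla_{\bar1}a]+O(1+|w_1|).\label{eq:d2}
\end{align}

As in \cite{HMW,Sze}, we single out the directions in which $F_i$ is much larger than $F_1$. Let
$$J=\{i:\ F_1\le\delta F_i\ \text{ and }\ \la_i\geq-\delta\la_1\}.$$
Note that $1\notin J$. For $i\in J$ we have
$$\la_1\frac{F_i-F_1}{\la_1-\la_i}\geq\frac{1-\delta}{1+\delta}F_i\geq(1-2\delta)F_i .$$
By \eqref{eq:codazzi} we also have $\nabla_1a_{i\bar1}=\la_1(y_i+O(1))$. Hence \eqref{eq:second} gives
$$-\frac1{\la_1}D^2F[\nabla_1a,\nabla_{\bar1}a]\geq\theta F_1Q(\xi)+\sum_{i\in J}F_i\big((1-2\delta)|y_i|^2-C|y_i|\big).$$
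Since $\cL w=0$,
$$-\cL\big(V(x,w)\big)\geq-V''\sum_iF_i|w_i|^2-C\sum_iF_i(1+|w_i|).$$
We combine these two inequalities with \eqref{eq:m} and \eqref{eq:d2}, using $1/\la_1=\theta F_1$. The result is
\begin{equation}\label{eq:B}
\cL(\log m-V)\geq\sum_iF_i\big(B_i-C(1+|y_i|+|w_i|)\big),
\end{equation}
where
$$B_i=\begin{cases}
\theta\big(Q(\xi)+g''|w_1|^2\big)-|y_1|^2-V''|w_1|^2,&i=1,\\
-|y_i|^2-V''|w_i|^2,&i\neq1,\ i\notin J,\\
-2\delta|y_i|^2-V''|w_i|^2,&i\in J.
\end{cases}$$

\medskip\noindent\textbf{Step 2: the terms involving $\nabla w$.}
The equation $\nabla H=0$ reads
\begin{equation}\label{eq:critical}
y_i=V'w_i+r_i,\qquad |r_i|\le C+|\varphi_i|+A\psi|u_i| .
\end{equation}

Consider first $i=1$. We apply Lemma \ref{lem:key} with a small uniform $\ep$, and substitute \eqref{eq:d1} and \eqref{eq:critical}. Up to an error $O(\ep)$, the resulting coefficient of $|w_1|^2$ is
\begin{multline*}
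\theta\Big(V'^2+\frac{(g'-V')^2}{d-1}+g''\Big)-V'^2-V''\\
=\theta\Big(g''-V''+\frac{(g'-V')^2}{d-1}\Big)+(1-\theta)\big(-V''-V'^2\big).
\end{multline*}
Since $0<\theta\le1+\ep$, this is at least $\gamma-C\ep$ by \eqref{eq:V}. We fix $\ep$ so small that the total coefficient is at least $\gamma/2$. Then
\begin{equation}\label{eq:notJ}
B_i\geq\frac\gamma2|w_i|^2-C(1+|r_i|)|w_i|-C(1+|r_i|^2)
\end{equation}
for $i=1$. For the other indices $i\notin J$, inequality \eqref{eq:notJ} follows at once from $-V''-V'^2\geq\gamma$. For $i\in J$ we use $4\delta\le1$ to get
$$B_i\geq(-V''-4\delta V'^2)|w_i|^2-4\delta|r_i|^2\geq\gamma|w_i|^2-4\delta|r_i|^2 .$$
In each case the positive multiple of $|w_i|^2$ absorbs the terms linear in $|w_i|$. So \eqref{eq:B} and \eqref{eq:critical} give, for some $C_1\geq1$,
\begin{align}
\cL(\log m-V)\geq{}&-C_1\sum_iF_i(1+|\varphi_i|^2)-C_1A^2\psi^2K\sum_{i\notin J}F_i\nonumber\\
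&-\sum_{i\in J}F_i\big(C_1A\psi|u_i|+12\delta A^2\psi^2|u_i|^2\big).\label{eq:step2}
\end{align}

\medskip\noindent\textbf{Step 3: the lower order terms.}
Let $E_i=\sum_p(|\nabla_iu_p|^2+|u_{p\bar i}|^2)$. Commuting derivatives and differentiating \eqref{eq:flow2}, we obtain
$$\nabla_{\bar i}\nabla_iu_p=\nabla_pa_{i\bar i}+O(\sqrt{E_i}+\sqrt K),\qquad \sum_iF_i\nabla_pa_{i\bar i}=g'w_p+O(1).$$
The same holds for $\nabla_i\nabla_{\bar i}u_p$. Since $\cF\geq C^{-1}$, it follows that
$$\cL|\nabla u|^2\geq\sum_iF_iE_i-C\sqrt K\sum_iF_i(\sqrt{E_i}+\sqrt K)\geq\frac12\sum_iF_iE_i-CK\cF .$$
Moreover, $|\varphi_i|^2\le2\beta^2E_i/K$ and $E_i\geq\frac12\la_i^2-C$. Choosing $\beta=1/(8C_1)$, we get
\begin{equation}\label{eq:phi}
\cL\varphi-C_1\sum_iF_i|\varphi_i|^2\geq\frac\beta{8K}\sum_iF_i\la_i^2-C\cF .
\end{equation}
By Lemma \ref{lem:speed},
\begin{equation}\label{eq:psi}
\cL\psi\geq A^2\psi\sum_iF_i|u_i|^2+A\psi(\kappa\cF-C).
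\end{equation}
We have $1\le\psi\le e^{2AC_0}$. So if we take $\delta=e^{-2AC_0}/24$, then
$$C_1A\psi|u_i|+12\delta A^2\psi^2|u_i|^2\le A^2\psi|u_i|^2+\tfrac12C_1^2\psi .$$
Adding \eqref{eq:step2}, \eqref{eq:phi} and \eqref{eq:psi} now yields
\begin{equation}\label{eq:final}
0\geq\frac\beta{8K}\sum_iF_i\la_i^2-C_1A^2\psi^2K\sum_{i\notin J}F_i+(A\kappa-C_2)\psi\cF-C_2A\psi .
\end{equation}

\medskip\noindent\textbf{Step 4: conclusion.}
Fix $A\geq1$ with $A\kappa\geq C_2$. All the parameters are now uniform constants. If $i\notin J$, then either $F_i<F_1/\delta$ or $|\la_i|>\delta\la_1$. In both cases
$$F_i\le\frac1{\delta^2\la_1^2}\sum_jF_j\la_j^2 .$$
Thus \eqref{eq:final} gives
$$\Big(\frac\beta{8K}-\frac{C_3K}{\la_1^2}\Big)\sum_jF_j\la_j^2\le C_3$$
with $C_3$ uniform. Either $\la_1^2\le16C_3K^2/\beta$, or $\sum_jF_j\la_j^2\le16C_3K/\beta$. Since $F_1\la_1^2=\la_1/\theta\geq\la_1/2$, we obtain $\la_1\le CK$ in both cases.
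\end{proof}

\subsection{Gradient and higher order estimates}

\begin{lemma}\label{lem:C1}
The gradient of $u$ is bounded on $X\times[0,T_{\max})$.
\end{lemma}

\begin{proof}
We argue as in \cite{DK,Sze}. If the lemma fails, there are points $(x_j,t_j)$ with
$$N_j:=|\nabla u|(x_j,t_j)=\sup_{X\times[0,t_j]}|\nabla u|\longrightarrow\infty .$$
We may assume that $x_j\to x_\infty$. Take holomorphic coordinates in which $\omega(x_\infty)$ is Euclidean, and set $v_j(z)=\tilde u(x_j+z/N_j,t_j)$ on balls exhausting $\C^n$.

By Lemmas \ref{lem:C0} and \ref{lem:C2}, the functions $v_j$, their gradients and their complex Hessians are uniformly bounded. So a subsequence converges in $C^1_{\rm loc}$ to a bounded, globally Lipschitz function $v$ with $\nabla v(0)\ne0$.

The eigenvalues of $N_j^{-2}\chi+\dd v_j$, with respect to metrics which converge to the Euclidean one, lie in $\Gamma$. The value of $P$ on them is at most $CN_j^{-2d}$. Suppose that $v-h$ has a strict local maximum. Comparing Hessians at nearby maxima of $v_j-h$ shows that the eigenvalues of $(h_{i\bar j})$ lie in $\overline\Gamma$. Suppose that $v-h$ has a strict local minimum at which these eigenvalues lie in $\Gamma$. The same comparison then bounds the values of $P$ below by a positive constant, which is impossible. Non-strict extrema are reduced to strict ones by a quartic perturbation of $h$. Hence $v$ is a $\Gamma$-solution, contradicting Theorem \ref{thm:liouville}.
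\end{proof}

The estimates of this section combine as follows.

\begin{proposition}\label{prop:estimates}
Assume \eqref{eq:range} and \eqref{eq:V}. Then $\la(\chi_u)$ stays in a compact subset of $\Gamma$, and $\|\tilde u(t)\|_{C^m(X)}$ is bounded on $[0,T_{\max})$ for every $m$.
\end{proposition}

\begin{proof}
The first claim follows from Lemmas \ref{lem:speed}, \ref{lem:C2} and \ref{lem:C1}, because $P$ vanishes on $\p\Gamma$. In particular, $\cL$ is uniformly parabolic.

We may restrict to $t\geq t_1$ for a fixed small $t_1>0$. The Krylov--Safonov estimate \cite[Chapter VII]{Lie}, applied to $\cL w=0$, bounds $w$ in a parabolic H\"older space. So $\log P(\chi_u)=g(x,w)$ is bounded in $C^{\alpha_0}(X)$ at each time. Theorem \ref{thm:twwy} then bounds $\tilde u(t)$ in $C^{2,\alpha}(X)$. Since $\p_t\tilde u$ is bounded, interpolation gives
$$\|\tilde u(t)-\tilde u(t')\|_{C^2}\le C|t-t'|^{\alpha/(2+\alpha)}.$$
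The coefficients of $\cL$ are therefore H\"older continuous in space and time. Differentiating the equation and applying the parabolic Schauder estimates gives all higher order bounds.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:other}]
We first construct $V$. By compactness, it suffices to make both left hand sides in \eqref{eq:V} positive on $X\times I$. Fix $B>\max I$.

Suppose that $\Phi$ is convex in $s$. Then $h=e^g$ is increasing and concave in $\tau$. Take
$$V=g+\log(B-\tau).$$
We have
$$e^V(V''+V'^2)=\big(h\,(B-\tau)\big)''=h''(B-\tau)-2h'<0$$
and $g''-V''=(B-\tau)^{-2}>0$, as required.

In case (a), the function $e^{g/(d-1)}$ is convex in $\tau$, that is, $g''+g'^2/(d-1)\geq0$. Take $V=\frac12\log(B-\tau)$. Then $-V''-V'^2=\frac14(B-\tau)^{-2}>0$. Since $V'<0<g'$, the second expression in \eqref{eq:V} is at least $-V''>0$.

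In case (b), let $M=1+\max_{X\times I_0}|g''|$, and let $\tau_0$ be the midpoint of $I$. Take $V=-\frac M2(\tau-\tau_0)^2$. Then $g''-V''\geq1$. Also $-V''-V'^2\geq M-\frac14M^2|I|^2$, which is positive if $|I|<2/\sqrt M$.

\medskip
In all three cases Proposition \ref{prop:estimates} applies. Together with the bound for $\p_tu$ and short time existence, it gives $T_{\max}=\infty$. Uniqueness follows from the maximum principle.

It remains to prove convergence. Apply the Krylov--Safonov Harnack inequality on $X\times[t,t+1]$ to the nonnegative solutions $\max_Xw(t)-w$ and $w-\min_Xw(t)$ of $\cL v=0$. This gives
$$\osc_Xw(t+1)\le\vartheta\,\osc_Xw(t)$$
with $\vartheta<1$ independent of $t$. The function $\max_Xw$ is nonincreasing and $\min_Xw$ is nondecreasing. Hence there are $c\in I$ and $b>0$ with $|w-c|\le Ce^{-bt}$.

Integrating in time shows that $u-ct$ converges uniformly, at an exponential rate, to a function $u_\infty$. Interpolation with the bounds of Proposition \ref{prop:estimates} gives exponential convergence in every $C^m(X)$. The same proposition shows that $u_\infty\in\cH$. Letting $t\to\infty$ in \eqref{eq:flow} gives $\Phi(x,P(\chi_{u_\infty}))=c$.
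\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gradient}]
The differential of $\mathcal E$ at $u$ is $\mu-\chi_u^k\wedge\omega^{n-k}$. So the stated equation is its negative gradient flow. It has the form \eqref{eq:flow} with $P=\sigma_k$ and $\Phi(x,s)=s/\rho(x)-1$, where $\rho=\binom nk\mu/\omega^n$. This function is convex in $s$, and its range $(-1,\infty)$ does not depend on $x$. Hence Theorem \ref{thm:main} applies. Stokes' theorem gives $\int_X\p_tu\,\mu=0$, so $c=0$.
\end{proof}

The last proof uses the Legendre transform to turn a singularity into a loss of convexity. The underlying mechanism, failure of inverse concavity, is the one used for curvature flows by Andrews--McCoy--Zheng \cite{AMZ}.

\begin{proof}[Proof of Theorem \ref{thm:quotient}]
Let $X$ be the torus with coordinates $z=(x+iy)/2$, where $x,y\in(\R/2\pi\mathbb Z)^n$, and let $\omega=i\sum dz_j\wedge d\bar z_j$. If $u_0$ depends only on $x$, then so does $u(t)$, by uniqueness. In that case $\omega+\dd u$ has matrix $D^2\phi$, where $\phi=\frac12|x|^2+u$. The Legendre transform $v(\xi,t)$ of $\phi$ is strictly convex, $v-\frac12|\xi|^2$ is periodic, and \eqref{eq:quotient} becomes
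\begin{equation}\label{eq:dual}
\p_tv=-(\Delta v)^{-p}.
\end{equation}
This equation is parabolic as long as $\Delta v>0$, whether or not $v$ is convex.

We now construct a degenerate initial datum for \eqref{eq:dual}. Choose a smooth function $a$ on $[0,\infty)$ which is constant on $[0,\frac14]$, has $a''>0$ on $(\frac14,\infty)$, and equals $r^2/2$ for $r\geq1$. The function
$$q(\xi)=\frac{\xi_2^2}{2(1-\xi_1)}$$
is convex on $\{|\xi|<1\}$, and $\Delta q>0$ there. Let $\zeta$ be a cutoff function equal to $1$ on $\{|\xi|\le\frac12\}$ and supported in $\{|\xi|<\frac34\}$. Define
$$v_0=a(|\xi|)+\ep\,\zeta q\qquad\text{on }[-\pi,\pi]^n,$$
and extend $v_0-\frac12|\xi|^2$ periodically. The Hessian of $a(|\xi|)$ is nonnegative, and is positive definite for $|\xi|>\frac14$. So for small $\ep>0$, the function $v_0$ is convex and $\Delta v_0>0$ everywhere.

For $\delta\in[0,1]$, let $v^\delta$ solve \eqref{eq:dual} with initial value $(1-\delta)v_0+\frac\delta2|\xi|^2$. By standard parabolic theory, these solutions are smooth on a common time interval and depend continuously on $\delta$ in $C^2$. Put $m=\Delta v^0$. At $\xi=0$ and $t=0$ we have
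$$v^0_{11}=0,\qquad m=\ep,\qquad m_1=\ep,\qquad m_{11}=2\ep .$$
Hence, at this point,
$$\p_tv^0_{11}=p\,m^{-p-1}m_{11}-p(p+1)\,m^{-p-2}m_1^2=p(1-p)\,\ep^{-p}<0 .$$
So $v^0_{11}(0,t_1)<0$ for some small $t_1>0$. By continuity, $v^\delta_{11}(0,t_1)<0$ for some $\delta>0$.

The initial value of this $v^\delta$ has positive definite Hessian. Its Legendre transform is therefore $\frac12|x|^2+u_0$ for a smooth K\"ahler potential $u_0$ on $X$. Suppose that \eqref{eq:quotient} had a smooth solution on $[0,t_1]$ starting from $u_0$. Its Legendre transform would coincide with $v^\delta$, by the maximum principle. Then $v^\delta(\cdot,t_1)$ would be convex, a contradiction.
\end{proof}

\end{document}
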